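# Heegaard splittings from Dehn twists: a short proof by tangent discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feller, Sisto and Viaggi proved that gluing two genus $g$ handlebodies by the $n$-th power of the Dehn twist along a pared acylindrical curve gives a hyperbolic manifold when $n\ge14$. They also showed that the curve is a geodesic of length between $1.24/(gn^2)$ and $37.5/n^2$. We replace their analysis of the cusp by two elementary observations about round discs in the Riemann sphere. The simpler proof also gives a stronger theorem: $n\ge11$ suffices, and the length lies between $2/(gn^2)$ and $22.6/n^2$.

## 1. Introduction

Let $H$ be a handlebody of genus $g\ge2$, and let $\gamma\subset\partial H$ be an essential simple closed curve with annular neighbourhood $A\subset\partial H$. The pair $(H,\gamma)$ is *pared acylindrical* if:

- the inclusion $\partial H\setminus\gamma\to H$ is $\pi_1$-injective;
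- every essential map $(S^1\times I,S^1\times\partial I)\to(H,A)$ is homotopic, as a map of pairs, into $A$;
- every essential map $(S^1\times I,S^1\times\partial I)\to(H,\partial H\setminus A)$ is homotopic, as a map of pairs, into $\partial H$.

Let $\tau$ be a left or right Dehn twist along $\gamma$, and put $M_n=H\cup_{\tau^n}H$.

**Theorem 1.** *If $(H,\gamma)$ is pared acylindrical and $n\ge 11$, then $M_n$ has a hyperbolic metric in which $\gamma$ is a geodesic. Its length satisfies*
$$
\frac{2}{gn^2}<\ell(\gamma)<\frac{4\pi}{n^2-53.56}<\frac{22.6}{n^2}.
$$

### Previous results

The best previous result I know is the Main Theorem of Feller, Sisto and Viaggi [FSV1]. Under the same hypothesis on $(H,\gamma)$, it gives the conclusion for $n\ge14$, with
$$
\frac{1.24}{gn^2}<\ell(\gamma)<\frac{37.5}{n^2}.
$$
Theorem 1 contains this statement. Their sequel [FSV2] treats far more general gluings, with constants that are not explicit.

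### Quoted theorems

We follow the outer strategy of [FSV1], which presents $M_n$ as a Dehn filling of the double of $H\setminus\gamma$. We quote the same two general theorems for this purpose, in the form used there.

**(T) Hyperbolization** (Thurston; see [Ka, Theorem 1.42] and [BO, Theorem 2]). *If $(H,\gamma)$ is pared acylindrical, then $N=H\setminus\gamma$ has a complete finite-volume hyperbolic metric with totally geodesic boundary $S=\partial H\setminus\gamma$.*

**(F) Dehn filling** (Hodgson–Kerckhoff [HK, Theorem 1.1]; Futer–Purcell–Schleimer [FPS, Corollary 6.13]). *Let $K$ be a knot in a closed orientable 3-manifold $M$, and suppose that $M\setminus K$ has a complete finite-volume hyperbolic metric. Let $L$ be the length of the flat geodesic meridian on a cusp torus, divided by the square root of the area of that torus. If $L\ge7.823$, then $M$ has a hyperbolic metric in which $K$ is a geodesic, and*
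$$
\frac{2\pi}{L^2+16.17}<\ell(K)<\frac{2\pi}{L^2-28.78}.
$$

Neither theorem gives any bound on the shape of the cusp. Bounding that shape is the substance of the problem.

### What is new

In [FSV1], the two sides of the maximal cusp torus are each bounded above and below. The four estimates use:

- Adams' classification of cusps of waist size at most $2^{1/4}$ [A2], whose three exceptional manifolds must be excluded;
- Böröczky's packing density theorem [Bö];
- a straightened ideal meridian disc, together with a lemma on closed chains of horoballs that rests on [A1].

The proof below uses none of these. It bounds a single scale-invariant number: the ratio $m$ of circumference to width of the flat annulus that is the cross-section of the cusp of $N$.

**Proposition 2.** $\;1\le m\le 2\pi(g-1)$.

The boundary planes of the universal cover of $N$ cut off disjoint round discs in $\widehat{\mathbb C}$. The exterior of any one disc is a hyperbolic plane, and its neighbours are horodiscs in that plane, each covering a cusp of area $m$. Counting area gives the upper bound. Since $\partial H$ is compressible, some of the discs form a cycle. One trace computation at the smallest disc of the cycle gives the lower bound.

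**Credit for ideas.** Choosing the smallest member of a closed chain is borrowed from the horoball argument of [FSV1], which builds on [A1]. Horodiscs in the exterior of a round disc are familiar from plumbing constructions [Kr]. The trace computation is the classical one behind the area-two collar of a cusp. The upper bound in Proposition 2 can also be deduced from Gauss–Bonnet and Purcell's estimate for maximal cusps of manifolds with a reflection [P, Theorem 3.4], but we prove it directly. To my knowledge, the bound $m\ge1$, its proof by discs, and the constants in Theorem 1 are new.

## 2. The discs

Give $N$ the metric from (T). Its double is a finite-volume hyperbolic manifold with one cusp. A small horospherical neighbourhood of this cusp is invariant under the reflection, so it is the double of a neighbourhood $U$ of the end of $N$. The cross-section of $U$ is a flat annulus with geodesic boundary, and $m$ is its circumference divided by its width. Thus, in the upper half-space model,
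$$
U\cong\{(z,t):0\le\operatorname{Im}z\le1,\ t\ge t_0\}\,/\,\langle z\mapsto z+m\rangle \tag{1}
$$
for some $t_0$, whose value plays no role. Cutting $U$ off $N$ leaves a copy of $H$ in which the flat annulus is $A$. We identify $H$ with this copy.

The universal cover $\widetilde N$ is $\mathbb H^3$ minus a family of disjoint open half-spaces. Their boundary planes are the components of the preimage of $S$. The deck group $G\subset\mathrm{PSL}_2(\mathbb C)$ acts freely on $\widetilde N$.

Each removed half-space meets the sphere at infinity in an open round disc. From now on, *the discs* means these discs. They are pairwise disjoint and are permuted by $G$. Each lift of $U$ runs between two boundary planes, and we call the corresponding two discs *adjacent*.

For a disc $D$, write $G_D$ for its stabilizer in $G$. Let $D^*=\widehat{\mathbb C}\setminus\overline D$, with its Poincaré metric.

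**Lemma 3.**

(a) *Adjacent discs $D,E$ are tangent, and their planes are joined by exactly one lift of $U$. In any Möbius coordinate with*
$$
D=\{\operatorname{Im}z<0\},\qquad E=\{\operatorname{Im}z>1\}, \tag{2}
$$
*the group $G_D\cap G_E$ is generated by $z\mapsto z+m$.*

(b) *The group $G_D$ acts freely on $D^*$. The quotient $D^*/G_D$ is isometric to the component of $S$ covered by the plane of $D$.*

(c) *There is a cycle of at least three distinct discs, each adjacent to the next.*

*Proof.* (a) A lift of $U$ joining the two planes has the form in (1) in some coordinate. After applying $z\mapsto i-z$ if necessary, this coordinate satisfies (2). Any two coordinates satisfying (2) differ by a real translation. Hence the lift is determined by $D$ and $E$. It follows that $G_D\cap G_E$ is the stabilizer of the lift, which is $\langle z\mapsto z+m\rangle$.

(b) The group $G_D$ is the stabilizer of the plane of $D$. Orthogonal projection from $D^*$ to that plane is a $G_D$-equivariant isometry. In the coordinate (2), it is simply $x+iy\mapsto(z,t)=(x,y)$.

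(c) Let $\widetilde H\subset\widetilde N$ be the universal cover of $H$. Its boundary consists of a simply connected piece for each disc (its plane, with disjoint horodiscs removed) and a strip for each adjacent pair (a lift of $A$). Each strip is glued along its two edges to the corresponding two pieces.

If the adjacency graph had no cycle, van Kampen's theorem would show that every component of $\partial\widetilde H$ is simply connected. But the boundary of a meridian disc of $H$ lifts to a loop in $\partial\widetilde H$, and this loop is essential because its image in $\partial H$ is essential. So there is a cycle. By (a), the graph has no loops or multiple edges, so the cycle has length at least three. ∎

## 3. Proof of Proposition 2

### The upper bound

Fix a disc $D$. By (2), the discs adjacent to $D$ are horodiscs in $D^*$. They are pairwise disjoint and are permuted by $G_D$. They correspond to the lifts of $U$ that meet the plane of $D$, so there is one orbit for each cusp of the corresponding component of $S$.

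By Lemma 3(a), these orbits project to disjoint embedded regions of $D^*/G_D$. Each region is isometric to $\{\operatorname{Im}z>1\}/\langle z\mapsto z+m\rangle$ and so has area
$$
\int_0^m\!\!\int_1^\infty\frac{dy\,dx}{y^2}=m.
$$
Do this for each component of $S$, using Lemma 3(b). Whether or not $\gamma$ separates $\partial H$, the surface $S$ has two cusps in total. Gauss–Bonnet gives
$$
2m\le\operatorname{Area}(S)=4\pi(g-1).
$$

### The lower bound

*Step 1: some disc has two neighbours that are close together.* Take a cycle as in Lemma 3(c), and put two consecutive members in the position (2). The other members lie in a strip, so they are bounded Euclidean discs. Now let $D$ be a member of least Euclidean radius, and let $E\ne F$ be its two neighbours in the cycle. Apply a similarity so that $D$ is the unit disc.

Each of $E$ and $F$ is externally tangent to $D$, and is either a half-plane or a disc of radius at least $1$. So the closure of each contains a point of modulus $3$. In $D^*=\{|z|>1\}\cup\{\infty\}$, the distance from such a point to $\infty$ is
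$$
\int_3^\infty\frac{2\,dr}{r^2-1}=\log2 .
$$
Therefore
$$
\operatorname{dist}_{D^*}(E,F)\le\log4. \tag{3}
$$

*Step 2: a trace.* Change coordinates so that these discs $D$ and $E$ satisfy (2), and so that $F$ touches the real axis at $0$. Let $h\le1$ be the Euclidean diameter of $F$. Now $D^*$ is the upper half-plane and $\operatorname{dist}_{D^*}(E,F)=\log(1/h)$. The Poincaré metric is Möbius invariant, so (3) gives $h\ge\frac14$.

The map $z\mapsto-h/z$ puts the pair $(D,F)$ in the position (2). Applying Lemma 3(a) to $(D,E)$ and to $(D,F)$, we find that $G_D$ contains
$$
X=\begin{pmatrix}1&m\\0&1\end{pmatrix}
\qquad\text{and}\qquad
Y=\begin{pmatrix}1&0\\-m/h&1\end{pmatrix}.
$$
Their product has trace $2-m^2/h$, which is less than $2$. It is not elliptic, because $G_D$ acts freely on $D^*$. So its trace is at most $-2$, which means
$$
m^2\ge4h\ge1 .
$$
This proves Proposition 2. ∎

## 4. Proof of Theorem 1

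Take $\tau$ to be supported in $A$. First glue the two copies of $H$ along $\partial H\setminus\operatorname{int}A$, where $\tau^n$ is the identity. The result is the double of $N$ with its cusp cut off. Its boundary is the union of $A$ and a mirror copy $A'$. By (1), after rescaling, this is the flat torus
$$
\mathbb C/(m\mathbb Z+2i\mathbb Z),
$$
of area $2m$.

To obtain $M_n$, it remains to identify $A$ with $A'$ by $\tau^n$. Equivalently, we insert a thickened annulus between them, which is a solid torus with core $\gamma$. Its meridian crosses $A$ along a straight perpendicular arc $\kappa$ and returns across $A'$ along $\tau^n(\kappa)$. The meridian therefore has translation vector $\pm nm+2i$, and
$$
L^2=\frac{n^2m^2+4}{2m}=\frac{n^2m}{2}+\frac2m .
$$
For $n\ge11$, this expression is increasing in $m$ on $[1,\infty)$. Proposition 2 gives
$$
\frac{n^2}{2}+2\;\le\;L^2\;\le\;\pi(g-1)n^2+2 .
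$$
In particular, $L^2\ge62.5>7.823^2$. By (F), the manifold $M_n$ is hyperbolic, $\gamma$ is a geodesic, and
$$
\frac{2\pi}{\pi(g-1)n^2+18.17}<\ell(\gamma)<\frac{2\pi}{n^2/2-26.78}=\frac{4\pi}{n^2-53.56}.
$$
The left side exceeds $2/(gn^2)$ because $18.17<\pi n^2$. For the right side, $n^2\ge121$ gives
$$
\frac{4\pi n^2}{n^2-53.56}\le\frac{4\pi\cdot121}{67.44}<22.6 .
$$
This proves Theorem 1. ∎
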